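\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ca}{\operatorname{cap}}
\theoremstyle{plain}\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\theoremstyle{remark}\newtheorem{Rem}[Theo]{Remark}

\begin{document}

\centerline{\Large\bf Massive coalescing Brownian motions and affine geometry}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

We study the modified massive Arratia flow, in which coalescing
particles diffuse at rates inverse to their masses. We show that the
area preserving linear maps of the plane act as symmetries of this
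model. We compute exactly the mean time for which a given set of
particles forms a cluster, and we determine the mean number of
clusters, up to absolute constants, at all times. The total lifetime of
the small clusters obeys a law of large numbers whose limit is an
explicit multiple of an affine arc length. Uniqueness in law of the
flow is not proved here; the results hold for every solution.

\section{Introduction}

Spread a unit mass over the line according to a measure $\mu$, and let
its pieces perform independent Brownian motions which stick together
when they meet. Suppose first that the motion ignores the masses. The
paths then form the Arratia flow \cite{Ar79}, and if the masses also
branch one gets the superprocess of Dawson, Li and Zhou \cite{DLZ04}.
Zhou \cite{Zh05} used a ``balls-in-boxes'' duality to characterize this
superprocess and to compute the number, the masses and the locations of
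its atoms for an arbitrary $\mu$.

A physical particle slows down as it gains mass. When a particle of
mass $m$ has diffusion rate $1/m$ the system is the {\it modified
massive Arratia flow} (MMAF), constructed by Konarovskyi
\cite{Ko17a,Ko17b}. Konarovskyi and von Renesse \cite{KR19} showed that
its short time large deviations are governed by the Wasserstein
distance, which makes it a candidate for Brownian motion on the space
of probability measures. A finite set of its particles no longer evolves
on its own, so the duality is lost, and much less is known. It was
shown in \cite{Ko17b} that the number $N_t$ of clusters has mean
$O(t^{-1/2})$. Under local power law assumptions on $\mu$, the mass of
a tagged cluster was found there up to logarithmic factors.

The best known open problem for the MMAF is uniqueness in law; see
\cite{KR19,KM20}. We were not able to solve it. Our aim is to answer,
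for the massive model, questions of the kind settled by duality in
\cite{Zh05}, by arguments which apply to all solutions at once.

The answers are phrased in terms of the convex curve $\Gamma$ obtained
by integrating the distribution function of $\mu$. Under the flow this
curve becomes a random polygon with one vertex for each cluster. We
first show that its evolution commutes with the area preserving linear
maps of the plane. These include shears, which mix position with mass
and are not visible in the description by particles.

We then prove an exact formula which takes the place of the duality.
When the support of $\mu$ is an interval, the mean time for which the
particles from a box $]x,y]$ make up one whole cluster has density
\[\mu(]x,y])\,dx\,dy .\]
In geometric terms, each cluster is a chord of $\Gamma$, and the
midpoints of these chords occupy the available region uniformly.

This leads to an exact scaling law. Let $f$ be the density of the
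absolutely continuous part of $\mu$ and let
\[\cA(\mu):=\int f(x)^{1/3}dx\]
be the affine arc length of $\Gamma$. Write $T(\ep)$ for the total
lifetime of the clusters whose chords cut off an area at most $\ep$. If
the support of $\mu$ is a compact interval, then
\[\ep^{-2/3}\,T(\ep)\longrightarrow 18^{1/3}\cA(\mu)
\quad\text{in } L^1 \text{ as } \ep\to0 .\]
No regularity of $\mu$ is needed, and the limit is the same for every
solution. As for $N_t$, we show that its mean lies between $n(t)/5$ and
$4n(t)$, where $n(t)$ is an affinely invariant covering number of
$\Gamma$. For compactly supported $\mu$, almost surely all the limit
points of $t^{1/3}N_t$ lie between $\cA(\mu)/5$ and $13\cA(\mu)/10$.

Section \ref{sym} introduces the model and proves its symmetry. The
formula for the lifetimes is in Section \ref{life}, and Section
\ref{prop} deals with the number of clusters. The scaling law is proved
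in Section \ref{float}. In Section \ref{gen} we extend the formula to
an arbitrary dependence of the diffusion rate on the mass.

\section{Massive coalescing Brownian motions and their symmetry}
\label{sym}

We write $\bP$ for both probability and expectation. Let $J=]a,b[$ be a
bounded interval of {\it labels}. Let $X_0$ be a nondecreasing right
continuous function which belongs to $L^{2+\delta}(J)$ for some
$\delta>0$. An MMAF starting from $X_0$ is a family
$(X_t(u))_{t\ge0}$, $u\in J$, of continuous square integrable
martingales for a common filtration $(\cF_t)$, nondecreasing and
c\`adl\`ag in $u$, such that
\begin{equation}\label{qv}
d\langle X(u),X(v)\rangle_t=
\frac{1\{u\text{ and }v\text{ have met by time }t\}}{m_t(u)}\,dt .
\end{equation}
Here $m_t(u)$ is the Lebesgue measure of the set of labels which have
met $u$ by time $t$. The image $\mu_t$ of Lebesgue measure under $X_t$
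is the mass distribution.

We use three known facts; see Theorem 1.1, Propositions 2.3 and 6.2 and
Theorem 6.4 of \cite{Ko17b}, and Section 3.1 of \cite{KM20}.
\begin{itemize}
\item An MMAF exists for every such $X_0$.
\item Almost surely, $X_t$ takes finitely many values for all $t>0$,
and particles which have met stay together.
\item Up to modification, an MMAF is the same as a continuous square
integrable $L^2(J)$-valued martingale which stays nondecreasing in $u$
and has quadratic variation $\int_0^t\pr_{X_s}ds$. Here $\pr_h$ is the
orthogonal projection onto the $\sigma(h)$-measurable functions.
\end{itemize}

Let $\nu_t$ be the Stieltjes measure of $u\mapsto X_t(u)$. For $t>0$,
\[\nu_t=\sum_{u\in\Pi_t}G_t(u)\delta_u,\qquad
G_t(u):=X_t(u)-X_t(u-),\]
where $\Pi_t$ is the finite set of jump points. We call these points
{\it walls}, and $G_t(u)$ the {\it gap} at $u$. The set $\Pi_t$
decreases with $t$. It cuts $J$ into $N_t=1+\#\Pi_t$ intervals, the
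{\it clusters}.

Let $\Phi_t$ be a primitive of $x\mapsto a+\mu_t(]-\infty,x])$, and let
$\Gamma_t$ be its graph over the convex hull of the support of $\mu_t$.
Up to translation, $\Gamma_t$ is the convex curve obtained by putting
the vectors $(1,u)\nu_t(du)$ end to end in increasing order of $u$.

Take a real matrix $A=\left(\begin{smallmatrix}p&q\\p'&q'
\end{smallmatrix}\right)$ of determinant one such that
$\ell(u):=p+qu$ is positive on $[a,b]$. Put
$\sigma(u):=(p'+q'u)/\ell(u)$. Then
\begin{equation}\label{act}
A(1,u)=\ell(u)\,(1,\sigma(u))\qquad\text{and}\qquad
\sigma'=\ell^{-2}.
\end{equation}

\begin{Theo}\label{affine}
There is a unitary map $U:L^2(J)\to L^2(\sigma(J))$, depending only on
$A$ and $J$, such that $X$ is an MMAF if and only if $UX$ is an MMAF.
For all $t\geq0$ the curve of $UX_t$ is a translate of $A\Gamma_t$.
\end{Theo}

\begin{proof}
For $h\in L^2(J)$ with integral zero put $H(u):=\int_a^uh$ and
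\[(Uh)(\sigma(u)):=\ell(u)h(u)-qH(u).\]
By (\ref{act}), $Uh$ is the derivative of $(H/\ell)\circ\sigma^{-1}$.
So $U$ is a bijection between the functions of integral zero on $J$ and
those on $\sigma(J)$. Since $H(a)=H(b)=0$,
\[\|Uh\|^2=\int_J\Big(h-\frac{qH}{\ell}\Big)^2du
=\int_J\Big(h^2-q\Big(\frac{H^2}{\ell}\Big)'\Big)du=\|h\|^2 .\]
We extend $U$ to a unitary map by sending the positive constant of norm
one to the positive constant of norm one. Both $U$ and $U^{-1}$
preserve $L^{2+\delta}$.

For every $h$ we have, in the sense of distributions,
\begin{equation}\label{dU}
d\big((Uh)\circ\sigma\big)=\ell\,dh .
\end{equation}
Hence $Uh$ is nondecreasing if and only if $h$ is. Moreover, for a
finite set $\Pi$, the step functions with jumps in $\Pi$ are mapped
onto the step functions with jumps in $\sigma(\Pi)$. As $U$ is unitary,
$U\pr_hU^{-1}=\pr_{Uh}$ for each nondecreasing step function $h$. The
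first assertion now follows from the $L^2$ description of the MMAF. By
(\ref{dU}) the Stieltjes measure of $UX_t$ is the image of $\ell\nu_t$
under $\sigma$. Together with (\ref{act}) this gives the second.
\end{proof}

\begin{Rem}
That $U$ is unitary is a form of L\'evy's projective invariance of the
Brownian bridge \cite{Le48}. The additional point is (\ref{dU}), which
makes $U$ respect order and coalescence. For $q=0$ the theorem is just
Brownian scaling. For $q>0$ it transforms a uniform initial
distribution into one with density proportional to $x^{-3/2}$ on an
interval, up to a shift. The two flows have the same coalescence times,
path by path, and their uniqueness problems are equivalent.
\end{Rem}

From now on $J=]0,1[$, and we write $\mu,\nu,\Phi,\Gamma$ for
$\mu_0,\nu_0,\Phi_0,\Gamma_0$. Thus $\mu$ is a probability measure with
a finite moment of order $2+\delta$, and $X$ is any MMAF starting from
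its quantile function.

\section{Lifetimes of the clusters}
\label{life}

Let $\cC_t$ be the set of pairs $(u,v)$ of consecutive walls at time
$t$. These pairs describe all the clusters except the two outermost
ones. For $u\in\Pi_t$ write $m_t^-(u)$ and $m_t^+(u)$ for the masses of
the two clusters next to $u$.

Fix $s>0$ and condition on $\cF_s$. Choosing a rational label in each
cluster, we see that the gaps $(G_t(u))_{t\ge s}$, $u\in\Pi_s$, are
nonnegative continuous martingales. By (\ref{qv}), for $u<v$,
\begin{equation}\label{gap}
\begin{split}
d\langle G(u)\rangle_t&=1\{u\in\Pi_t\}
\Big(\frac1{m_t^-(u)}+\frac1{m_t^+(u)}\Big)dt,\\
d\langle G(u),G(v)\rangle_t&=-\frac{1\{(u,v)\in\cC_t\}}{v-u}\,dt .
\end{split}
\end{equation}
By It\^o's formula, a product of nonnegative continuous martingales
whose mutual variations are nonincreasing is a supermartingale. We use
this several times. Its first consequence is an analogue of the
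negative correlation of coalescing random walks in \cite{Ar81}.

\begin{Lemma}\label{neg}
For $t\ge0$ we have $\bP[\nu_t]=\nu$. On the set of $k$-tuples of
distinct labels, $\bP[\nu_t^{\otimes k}]\le\nu^{\otimes k}$.
\end{Lemma}

\begin{proof}
Each $\nu_t(]u,v])=X_t(v)-X_t(u)$ is a nonnegative martingale. Let
$u<v\le u'<v'$. By (\ref{qv}), the mutual variation of $\nu_t(]u,v])$
and $\nu_t(]u',v'])$ has derivative $-1/m_t(v)$ when $v$ and $u'$ lie
in one cluster which contains neither $u$ nor $v'$. Otherwise the
derivative is zero. The inequality therefore holds on products of
disjoint intervals of this kind. These form a semiring generating the
Borel sets off the diagonals.
\end{proof}

\begin{Theo}\label{box}
For every Borel function $\psi\ge0$,
\begin{equation}\label{boxeq}
\bP\Big[\int_0^\infty\sum_{(u,v)\in\cC_t}\psi(u,v)\,dt\Big]
=\iint_{u<v}\psi(u,v)\,(v-u)\,\nu(du)\nu(dv).
\end{equation}
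\end{Theo}

\begin{proof}
We first show that for $s>0$ and $u<v$ in $\Pi_s$,
\begin{equation}\label{one}
\bP\Big[\int_s^\infty1\{(u,v)\in\cC_t\}\,dt\,\Big|\,\cF_s\Big]
=(v-u)\,G_s(u)G_s(v).
\end{equation}
Work conditionally on $\cF_s$. In view of (\ref{gap}), it is enough to
prove that $G_t(u)G_t(v)\to0$ in $L^1$ as $t\to\infty$. Let $\tau$ be
the first time one of the two gaps vanishes, and put
$\eta_t:=X_t(v)-X_t(u)\ge G_t(v)$. Before $\tau$ the particles at
$X_t(u-)$, $X_t(u)$ and $X_t(v)$ are distinct, so
\[d\langle G(u),\eta\rangle_t=-dt/m_t(u)\le-dt .\]
Since $G(u)\eta\ge0$, the mean of $\tau-s$ is at most $G_s(u)\eta_s$.
After time $s$ the masses are bounded below, so the quadratic
variations of $G(u)$ and $\eta$ grow at a bounded rate. By Doob's
inequality their suprema over $[s,\tau]$ are square integrable. The
product $G_t(u)G_t(v)$ vanishes after $\tau$, and (\ref{one}) follows
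by dominated convergence.

Summing (\ref{one}) over pairs of walls gives
\begin{equation}\label{after}
\bP\Big[\int_s^\infty\sum_{(u,v)\in\cC_t}\psi(u,v)\,dt\Big]
=\bP\Big[\iint_{u<v}\psi(u,v)(v-u)\,\nu_s(du)\nu_s(dv)\Big].
\end{equation}
In particular, on $\{u<v\}$ the measures $\bP[\nu_s\otimes\nu_s]$
increase as $s\downarrow0$. The martingales $X(u)$ are continuous in
$L^2$, so the limiting measure agrees with $\nu\otimes\nu$ on products
of disjoint intervals $]u,v]\times]u',v']$. It is therefore equal to
$\nu\otimes\nu$. Let $s\downarrow0$ in (\ref{after}).
\end{proof}

\begin{Rem}
For three independent Brownian motions, the product of the two gaps is
the classical tool for finding the mean time of the first collision.
What matters above is that its drift involves only the mass $v-u$,
which is known in advance, whatever the other particles do.
\end{Rem}

The lifetimes are also negatively correlated, apart from those of
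clusters with a common wall. Put
\[T_t^\psi:=\int_0^t\sum_{(u,v)\in\cC_r}\psi(u,v)\,dr .\]

\begin{Prop}\label{second}
If $0\le\psi\le1$ and $\lambda:=\bP[T_\infty^\psi]$, then
$\bP[(T_t^\psi)^2]\le\lambda^2+4t\lambda$.
\end{Prop}

\begin{proof}
Expand the square as a sum over ordered pairs of clusters $c=(u,v)$ and
$c'=(u',v')$. At each time a wall belongs to at most two clusters. So
the pairs with a common wall, including those with $c=c'$, contribute
at most $4tT_t^\psi$.

Now let $u,v,u',v'$ be distinct points of $\Pi_s$. Put $m=v-u$ and
$m'=v'-u'$, and let $L,L'$ be the lifetimes of $c,c'$ after time $s$.
Split $LL'$, which is a double integral over time, according to the
earlier of the two times. By (\ref{one}), $\bP[LL'\mid\cF_s]$ equals
\[mm'\,\bP\Big[\int_s^\infty\Big(
\frac{1\{c\in\cC_r\}}{m}G_r(u')G_r(v')+
\frac{1\{c'\in\cC_r\}}{m'}G_r(u)G_r(v)\Big)dr\,\Big|\,\cF_s\Big].\]
By (\ref{gap}) the integrand is at most minus the drift of the
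nonnegative supermartingale $G(u)G(v)G(u')G(v')$. Hence
\[\bP[LL'\mid\cF_s]\le mm'\,G_s(u)G_s(v)G_s(u')G_s(v').\]
Multiply by $\psi(c)\psi(c')$, sum, and apply Lemma \ref{neg} with
$k=4$. The expectation is at most $\lambda^2$. Finally let
$s\downarrow0$.
\end{proof}

\section{The number of clusters}
\label{prop}

A wall next to a light cluster is unlikely to survive. For a single gap
this is seen by a time change, as in Lemma 4.1 of \cite{Ko17b}. We need
the following joint version.

\begin{Lemma}\label{surv}
Let $w\ge0$ be a Borel function on $J$ and let $t>0$. Let $\xi$ be the
number of $u\in\Pi_t$ such that
\begin{equation}\label{light}
w(u)^2\Big(\frac1{m_t^-(u)}+\frac1{m_t^+(u)}\Big)\ge1,
\end{equation}
and put $\lambda:=\sqrt{2/(\pi t)}\int w\,d\nu$. Then for all $k\ge1$
and $\theta\ge0$,
\[\bP[\xi(\xi-1)\cdots(\xi-k+1)]\le\lambda^k,\qquad
\bP[e^{\theta\xi}]\le\exp\{\lambda(e^\theta-1)\}.\]
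\end{Lemma}

\begin{proof}
Let $\Psi(r,x)$ be the probability that a Brownian motion from $x\ge0$
stays positive on $[0,r]$. It is nondecreasing in $x$ and at most
$x\sqrt{2/(\pi r)}$. Condition on $\cF_s$, where $0<s<t$, and take
distinct $u_1,\ldots,u_k\in\Pi_s$ with $w(u_i)>0$. Put
$r_i:=(t-s)/w(u_i)^2$, and let $A_i$ be the quadratic variation of
$G(u_i)$ accumulated since time $s$. Then
\[M_i:=\Psi(r_i-A_i,G(u_i)),\]
stopped when $A_i$ reaches $r_i$, is a bounded continuous martingale.
The mutual variations of the $M_i$ are nonincreasing by (\ref{gap}).

Suppose $u_i\in\Pi_t$ satisfies (\ref{light}). Masses only grow, so
$A_i$ has reached $r_i$ by time $t$, and $M_i(t)=1$. The conditional
probability that this happens for every $i$ is thus at most
\[\prod_iM_i(s)\le\prod_i\sqrt{\frac2{\pi(t-s)}}\,w(u_i)G_s(u_i).\]
Sum over the $k$-tuples, use Lemma \ref{neg} and let $s\downarrow0$.
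This gives the first bound. The second follows by expanding
$(1+(e^\theta-1))^\xi$.
\end{proof}

For an interval $I\subset J$ with endpoints $a<b$ put
\[w_I(u):=1\{u\in I\}\sqrt{\frac{(u-a)(b-u)}{b-a}},\qquad
\Lambda(I):=\int w_I\,d\nu .\]
If $F$ is the distribution function of $\mu$, then
$\Lambda(J)=\int\sqrt{F(1-F)}\,dx$, which is finite by our moment
assumption. The function $\Lambda$ is increasing, superadditive and
continuous in the endpoints. It is unchanged by the maps of Theorem
\ref{affine}, because $w_{\sigma(I)}\circ\sigma=w_I/\ell$.

Starting from $0$, repeatedly cut off the longest interval with
$\Lambda\le\sqrt t$. Let $n(t)$ be the number of intervals needed to
exhaust $J$. All of them except possibly the last have
$\Lambda=\sqrt t$, so $n(t)$ is finite.

\begin{Theo}\label{count}
For all $t>0$ we have $\ \frac15\,n(t)\le\bP[N_t]\le4\,n(t)$.
\end{Theo}

\begin{proof}
Let $N_t(I)$ be the number of walls in an interval $I$. We have
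$w_I(u)^{-2}=(u-a)^{-1}+(b-u)^{-1}$ inside $I$. So every wall in $I$
other than the first and the last satisfies (\ref{light}) with $w=w_I$,
and
\begin{equation}\label{up}
\bP[N_t(I)]\le2+\sqrt{2/(\pi t)}\,\Lambda(I).
\end{equation}
Summing over our intervals, taken half open, gives
$\bP[N_t]\le1+3n(t)$.

For the lower bound let $I=]a,b[$ satisfy $\Lambda(I)=\sqrt t$. Let $Q$
be the orthogonal projection onto the functions which vanish outside
$I$ and have integral zero. Then
\[\|QX_s\|^2=\iint_{I^2}
\frac{(u\wedge v-a)(b-u\vee v)}{b-a}\,\nu_s(du)\nu_s(dv).\]
The kernel lies between $0$ and $w_I(u)w_I(v)$, and it equals the
latter on the diagonal. Therefore
\[\|QX_0\|^2\le t,\qquad
\sum_{u\in\Pi_t}w_I(u)^2G_t(u)^2\le\|QX_t\|^2 .\]
The operator $Q\pr_{X_s}Q$ has norm at most one and rank at most
$N_s(I)$. Using its trace and (\ref{up}),
\[\bP[\|QX_t\|^2]\le t+\int_0^t\bP[N_s(I)]\,ds
\le\big(3+2\sqrt{2/\pi}\big)t\le5t .\]
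Lemma \ref{neg} and the Cauchy--Schwarz inequality now yield
\[t=\Big(\bP\Big[\sum_{u\in\Pi_t}w_I(u)G_t(u)\Big]\Big)^2
\le5t\,\bP[N_t(I)].\]
There are $n(t)-1$ disjoint intervals of this kind, so
$\bP[N_t]\ge1+(n(t)-1)/5$.
\end{proof}

\begin{Rem}
For the middle thirds Cantor distribution, each dyadic label interval
of length $2^{-k}$ has $\Lambda^2=18^{-k}\Lambda(J)^2$. Hence
$\bP[N_t]$ is of order $t^{-\log2/\log18}$ as $t\to0$.
\end{Rem}

For the almost sure behavior we use Zador's theorem; see Theorem 6.2 of
\cite{GL00}. Let $e_n^2$ be the infimum of
$\int\operatorname{dist}(x,B)^2\mu(dx)$ over sets $B$ of at most $n$
points. If $\mu$ has a finite moment of order $2+\delta$, then
\begin{equation}\label{zador}
n^2e_n^2\to\cA(\mu)^3/12 .
\end{equation}

\begin{Theo}\label{as}
If $\mu$ has compact support then, almost surely,
\[\tfrac15\cA(\mu)\le\liminf_{t\to0}t^{1/3}N_t
\le\limsup_{t\to0}t^{1/3}N_t\le\tfrac{13}{10}\cA(\mu).\]
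In particular, $t^{1/3}N_t\to0$ if and only if $\mu$ is singular.
\end{Theo}

\begin{proof}
Divide $J$ into $2^k$ equal intervals $I$. Put
\[c_I:=\Big(\frac{\nu(I)^2|I|}{32\pi}\Big)^{1/3},\qquad
c:=\sum_Ic_I .\]
Divide each $I$ further into $n_I:=\lfloor c_It^{-1/3}\rfloor+1$ equal
pieces, and let $w:=\frac12\sqrt{|I|/n_I}$ on $I$. Every wall which is
neither first nor last in its piece satisfies (\ref{light}). In the
notation of Lemma \ref{surv},
\begin{equation}\label{Nup}
N_t\le1+2^{k+1}+2ct^{-1/3}+\xi,\qquad\lambda\le4ct^{-1/3}.
\end{equation}
By the exponential bound, for each $\gamma>0$ the probability that
$\xi>(4c+\gamma)t^{-1/3}$ is summable along every geometric sequence
$t\downarrow0$. Since $N_t$ is monotone, the Borel--Cantelli lemma
gives $\limsup t^{1/3}N_t\le6c$.

Let $\varrho$ be the density of the absolutely continuous part of
$\nu$. The step functions equal to $\nu(I)/|I|$ on $I$ are bounded in
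$L^1$ and converge almost everywhere to $\varrho$ as $k\to\infty$. Their
powers of order $2/3$ are uniformly integrable, so
$c\to(32\pi)^{-1/3}\int\varrho^{2/3}du$. Parametrize the completed
graph of $X_0$ as $(u(r),x(r))$ with $r=u+x$. Both coordinates are
Lipschitz, and a change of variables shows that
\[\int\varrho^{2/3}du=\int u'(r)^{1/3}x'(r)^{2/3}dr=\int f^{1/3}dx .\]
As $6(32\pi)^{-1/3}<13/10$, the upper bound follows.

For the lower bound assume $\cA(\mu)>0$. By It\^o's formula,
\[R_t:=\|X_t-X_0\|^2=\int_0^tN_s\,ds+M_t,\]
where $M$ is a martingale with $d\langle M\rangle_t\le4R_t\,dt$. For
$t\le1$, (\ref{Nup}) gives $\bP[R_t]\le Ct^{2/3}$, and so
$\bP[\sup_{s\le t}M_s^2]\le Ct^{5/3}$. The Borel--Cantelli lemma along
$t=2^{-j}$ shows that $M_t=o(t^{2/3})$ almost surely. Consequently
$\limsup t^{-2/3}R_t\le2\cA(\mu)$.

The function $X_t$ takes $N_t$ values, so $e_{N_t}^2\le R_t$. This
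forces $N_t\to\infty$, and (\ref{zador}) gives
$\liminf t^{2/3}N_t^2\ge\cA(\mu)^2/24$.
\end{proof}

\section{Connections with floating bodies}
\label{float}

In this section the support of $\mu$ is a compact interval $[x_-,x_+]$
of positive length. Atoms and singular parts are allowed. Then $X_0$ is
continuous, $X_0(F(x))=x$ inside the support, and $\nu$ is the image
under $F$ of Lebesgue measure on $]x_-,x_+[$.

To a cluster $(u,v)\in\cC_t$ we attach its {\it box}
$(x,y):=(X_0(u),X_0(v))$. In these variables the measure on the right
hand side of (\ref{boxeq}) is
\begin{equation}\label{boxes}
\mu(]x,y])\,dx\,dy,\qquad x_-<x<y<x_+ .
\end{equation}
We also attach to the cluster the {\it chord} of $\Gamma$ from
$(x,\Phi(x))$ to $(y,\Phi(y))$. Write $x=z-r$ and $y=z+r$. The midpoint
of the chord lies above the point $(z,\Phi(z))$ at height
\[d(z,r):=\frac12\int(r-|x'-z|)^+\mu(dx')
=\frac12\int_0^r\mu(]z-s,z+s])\,ds .\]
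The area between the chord and $\Gamma$ is
\[\ca(z,r):=\frac12\int\big(r^2-(x'-z)^2\big)^+\mu(dx')
\ \ge\ r\,d(z,r).\]

\begin{Prop}\label{mid}
The mean occupation measure, over all times, of the midpoints of the
chords of the clusters in $\cC_t$ is four times Lebesgue measure on the
set of midpoints of chords of $\Gamma$.
\end{Prop}

\begin{proof}
For fixed $z$, the function $d(z,\cdot)$ is strictly increasing and
absolutely continuous. The measure (\ref{boxes}) equals
$4\,\partial_rd(z,r)\,dr\,dz$. Now apply Theorem \ref{box}.
\end{proof}

Let $T(\ep)$ be the total lifetime of those clusters in
$\bigcup_{t>0}\cC_t$ for which $\ca\le\ep$. The midpoints of the chords
with $\ca=\ep$ trace out Dupin's floating curve of $\Gamma$. By
Proposition \ref{mid}, $\bP[T(\ep)]$ is four times the area covered by
the midpoints lying below this curve. Sch\"utt and Werner \cite{SW90}
showed that such areas are asymptotically governed by affine arc
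length. The first step of the next proof is a direct planar version of
their result.

\begin{Theo}\label{lln}
As $\ep\to0$,
\[\ep^{-2/3}\,T(\ep)\to18^{1/3}\cA(\mu)\quad\text{in }L^1 .\]
\end{Theo}

\begin{proof}
For a Borel set $B\subset]x_-,x_+[$, let $T_B(\ep)$ be the contribution
of the clusters with $z\in B$. We first find its mean. Let $r_\ep(z)$
be the largest $r\le(z-x_-)\wedge(x_+-z)$ with $\ca(z,r)\le\ep$, and
put $d_\ep(z):=d(z,r_\ep(z))$. Proposition \ref{mid} gives
\[\bP[T_B(\ep)]=4\int_Bd_\ep(z)\,dz .\]
Since $r_\ep d_\ep\le\ep$, we have
\begin{equation}\label{dom}
\frac{d_\ep(z)^3}{\ep^2}\le\frac{d_\ep(z)}{r_\ep(z)^2}
\le\frac12\sup_{s>0}\frac{\mu(]z-s,z+s])}{2s}.
\end{equation}
By the weak type maximal inequality, the cube root of the right hand
side is integrable over the support.

For every $z$ we have $r_\ep(z)\to0$. For almost every $z$, as $r\to0$,
\[d(z,r)=\tfrac12f(z)r^2+o(r^2),\qquad
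\ca(z,r)=\tfrac23f(z)r^3+o(r^3).\]
At such points $\ep^{-2/3}d_\ep(z)\to\frac12(3/2)^{2/3}f(z)^{1/3}$. When
$f(z)=0$ this follows from the first inequality in (\ref{dom}). By
dominated convergence,
\begin{equation}\label{mean}
\ep^{-2/3}\,\bP[T_B(\ep)]\to18^{1/3}\int_Bf^{1/3}dz .
\end{equation}

Next we localize. For $R\ge1$ let $B_R$ be the set of $z$ such that
\[r/R\le|F(z\pm r)-F(z)|\le Rr\qquad\text{for all }0<r\le1/R .\]
These sets increase with $R$ and cover almost all of $\{f>0\}$. By
(\ref{mean}), applied to $B_R$ and to its complement, it remains to
show that for fixed $R$ and $B=B_R$,
\begin{equation}\label{goal}
\bP\big[\,|T_B(\ep)-\bP[T_B(\ep)]|\,\big]=o(\ep^{2/3}).
\end{equation}

Below, $C$ depends only on $R$ and $\mu$. Fix $K\ge4R$ and put
\[h:=(2R\ep)^{1/3},\qquad L:=Kh,\qquad t:=L^3,\]
with $\ep$ so small that $L<R^{-2}$. Let $T'$ be the part of $T_B(\ep)$
accumulated before time $t$. We claim that
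\begin{equation}\label{tail}
\bP[T_B(\ep)-T']\le CK^{-1/4}h^2 .
\end{equation}

For $z\in B$ and $r\le1/R$ we have $\ca(z,r)\ge r^3/(2R)$, and so
$r_\ep(z)\le h$. Choose at most $C/h$ points $z_j\in B$ such that every
point of $B$ is within distance $h$ of one of them. Put $u_j:=F(z_j)$
and $I_j:=[u_j-2Rh,u_j+2Rh]$. Each cluster counted in $T_B(\ep)$ has
both its walls in some $I_j$. Let $E_j$ be the event that $I_j$
contains at least two walls at time $t$. Then (\ref{after}) gives
\begin{equation}\label{tail2}
\bP[T_B(\ep)-T']\le\sum_j|I_j|\;\bP[\nu_t(I_j)^2;E_j].
\end{equation}

By the definition of $B$, for $l<R^{-2}$ the interval $[u_j-l,u_j+l]$
lies in $J$ and has $\nu$-measure at most $2Rl$. Two consecutive walls
in $I_j$ both satisfy (\ref{light}) with $w=\sqrt{|I_j|}$ on $I_j$ and
$w=0$ elsewhere. Lemma \ref{surv} with $k=2$ therefore shows that
\[\bP\{E_j\}\le\frac{|I_j|\,\nu(I_j)^2}{\pi t}\le CK^{-3}.\]

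Put $\phi(u):=(1-|u-u_j|/L)^+$, so that $\phi\ge1/2$ on $I_j$. The
martingale $\int\phi\,d\nu_s=-\int X_s\phi'\,du$ starts from a value at
most $2RL$. Its quadratic variation at time $t$ is at most
$t\|\phi'\|^2=2L^2$. Hence $\bP[\nu_t(I_j)^8]\le CL^8$, and by
H\"older's inequality
\[\bP[\nu_t(I_j)^2;E_j]\le CL^2K^{-9/4}=CK^{-1/4}h^2 .\]
Since $\sum_j|I_j|\le C$, (\ref{tail}) follows from (\ref{tail2}).

Finally put $\lambda:=\bP[T_B(\ep)]$, which is at most $Ch^2$ by
(\ref{dom}). Proposition \ref{second} and (\ref{tail}) give
\[\bP[(T'-\lambda)^2]\le4t\lambda+2\lambda(\lambda-\bP[T'])
\le C\big(K^3h^5+K^{-1/4}h^4\big).\]
Using (\ref{tail}) once more,
\[\limsup_{\ep\to0}h^{-2}\,\bP[\,|T_B(\ep)-\lambda|\,]\le CK^{-1/8}.\]
Letting $K\to\infty$ proves (\ref{goal}).
\end{proof}

\begin{Rem}
Theorem \ref{lln} sorts the clusters by size and integrates over time,
while Theorem \ref{as} counts them at a fixed time. We do not know
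whether $t^{1/3}N_t$ converges for every solution.
\end{Rem}

\section{A more general model}
\label{gen}

The symmetry of Section \ref{sym} uses the rate $1/m$, but the formula
for the lifetimes does not. Let $D:\,]0,1]\to]0,\infty[$ be a Borel
function. Consider a family $X$ as in Section \ref{sym}, with
$D(m_t(u))$ in place of $1/m_t(u)$ in (\ref{qv}). We assume that it has
finitely many clusters at every positive time and that particles which
have met stay together.

\begin{Theo}\label{general}
For any such system and every Borel function $\psi\ge0$,
\[\bP\Big[\int_0^\infty\sum_{(u,v)\in\cC_t}\psi(u,v)\,dt\Big]
=\iint_{u<v}\frac{\psi(u,v)}{D(v-u)}\,\nu(du)\nu(dv).\]
\end{Theo}

\begin{proof}
The second line of (\ref{gap}) becomes
\[d\langle G(u),G(v)\rangle_t=-D(v-u)\,1\{(u,v)\in\cC_t\}\,dt .\]
Given $\cF_s$, only finitely many masses can occur after time $s$. The
diffusion rates are thus bounded above and away from zero. These bounds
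are all that was used to show that $G_t(u)G_t(v)\to0$ in $L^1$. So
(\ref{one}) and (\ref{after}) hold with $1/D(v-u)$ in place of $v-u$,
and the passage to $s=0$ is unchanged.
\end{proof}

\begin{Rem}
Let $\mu$ be uniform on $[0,1]$. By Theorem \ref{general}, the time
integral of the mean number of clusters in $\cC_t$ with mass in $dm$ is
$(1-m)D(m)^{-1}dm$. This resembles the constant flux relation of
\cite{CRZ08}, which concerns stationary aggregation with a source.

For $D\equiv1$ we are back to the motion in \cite{Zh05}, and the
formula can be checked directly. Differentiate in $x$ and $y$ the
probability that Brownian motions from $x$ and $y$ have met by time
$t$. This shows that the boxes have intensity
\[\frac{y-x}{2\sqrt\pi\,t^{3/2}}\exp\Big\{-\frac{(y-x)^2}{4t}\Big\}\]
at time $t$, and the integral of this expression over $t$ is one.
\end{Rem}

\end{document}
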